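\documentclass[11pt]{amsart}
\usepackage{amssymb}
\title{A short proof of the first Klein-Maskit combination theorem in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\bar{\mathbb{R}}^n}
\newcommand{\hyp}{\mathbb{H}^{n+1}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\subjclass{Primary: 30F40; Secondary: 20H10.}
\keywords{Discrete M\"obius group; Combination theorem; Block; Geometric finiteness; Null family.}

\begin{document}
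\begin{abstract}
We give a short proof of the first Klein-Maskit combination theorem for M\"obius groups of any dimension, in the form due to Li, Ohshika and Wang. The assertions on geometric finiteness are obtained without their hypothesis that the two balls be precisely invariant. One clause, on constrained fundamental sets, fails as originally worded; we give a counterexample and prove a corrected version.
\end{abstract}
\maketitle

\section{Introduction}
A combination theorem recognises, from the position of two discrete groups on the sphere at infinity, that the group they generate is again discrete. The oldest one concerns free products.

\begin{thm}[Klein \cite{Kle}]
If two Kleinian groups have open fundamental domains which together cover the Riemann sphere, then the group they generate is discrete and is their free product.
\end{thm}

Maskit's first combination theorem \cite[VII.C.2]{Mas} allows amalgamation over a geometrically finite subgroup. It also describes the limit set and the quotient of the new group, and decides when that group is geometrically finite. After earlier work of Iva\c{s}cu and Apanasov (see the accounts in \cite{DK,LOW}), it was extended to all dimensions by Li, Ohshika and Wang \cite[Theorem 4.2]{LOW}. Their theorem has eleven parts, and its proof fills most of a paper of forty-five pages. Traaseth and Weisman \cite{TW} later proved analogues of parts (1), (2), (3) and (11) for convergence groups, using the geometry of relatively hyperbolic groups, under a hypothesis which excludes new parabolic elements. Dey and Kapovich \cite{DK} treated Anosov groups, which in our setting are the convex cocompact ones.

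Our aim is to prove all eleven parts by a short argument. Beyond textbook material, we use only standard properties of conical limit points and Bowditch's equivalent definitions of geometric finiteness. The savings come from three places.

First, the translates of the separating sphere $S$ shrink to points because otherwise a parabolic fixed point would be a conical limit point. This remark replaces all the estimates on isometric spheres in \cite[\S 3]{LOW}. Secondly, we work with the sets $R_m$ obtained by removing the translates of an open ball under one factor. A single statement on double cosets says how their translates meet, and replaces the repeated case analyses of normal forms. Fundamental sets are then needed only in the part which mentions them. Thirdly, the translates of $R_m$ shrink as well. From this, conical limit points and parabolic vertices pass to the factors in a few lines.

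The statement, Theorem \ref{main} in \S 4, differs from that of \cite{LOW} in two respects. Parts (9)--(11) are proved there only when the two closed balls are precisely invariant, and we do not need this. On the other hand, the last clause of (7) is not true as worded there, since the combined fundamental set may acquire punctures on $S$ (Example \ref{puncture}). We show that nothing else can go wrong.

The ping-pong argument, the nested spheres and the idea of finding conical limit points by pulling these spheres back are Maskit's. Lemma \ref{up} condenses two claims of \cite{LOW}. Theorem \ref{shrink} and Lemma \ref{down} are modelled on the known relation between geometric finiteness and Bowditch's dynamical quasiconvexity \cite{Bow2,GP}. In the proof of (9) we consider all the spheres through a parabolic fixed point at once, much as Dahmani \cite{Dah} does in the Bass-Serre tree.

\section{Preliminaries}
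\subsection{M\"obius groups and limit sets}
Let $n\geq2$, and let $M(\Sn)$ be the group of orientation-preserving M\"obius transformations of $\Sn=\partial\hyp$. We write $d$ and $\diam$ for spherical distance and diameter, and $\dist$ for Euclidean distance. The interior, closure and frontier of $X\subset\Sn$ are $X^\circ$, $\bar X$ and $\Fr X$. A set is \emph{negligible} if its $(n-1)$-dimensional Hausdorff measure is zero.

Throughout, $\Gamma$ denotes a discrete subgroup of $M(\Sn)$. Its limit set $\Lambda(\Gamma)$ consists of the limits of sequences $g_k(y)$, where $y\in\Sn$ and the $g_k\in\Gamma$ are distinct. It lies in every closed invariant set with at least two points. Its complement is $\Omega(\Gamma)$, and $\Gamma$ acts properly discontinuously on $\hyp\cup\Omega(\Gamma)$. A set $X$ is \emph{precisely invariant} under a subgroup $H$ in $\Gamma$ if $H(X)=X$ and $g(X)\cap X=\emptyset$ for all $g\in\Gamma-H$.

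An indexed family of sets is \emph{null} if for each $\varepsilon>0$ only finitely many members have diameter greater than $\varepsilon$.

\begin{lem}\label{fill}
Suppose that each of the non-empty sets $V_i\subset\Sn$ misses some round ball of a fixed radius $r$. If $\{\Fr V_i\}$ is null, then so is $\{V_i\}$.
\end{lem}
\begin{proof}
Let $\Fr V_i$ lie in a closed round ball $\Delta$ of radius less than $r$. The complement of $\Delta$ is connected, misses $\Fr V_i$ and contains a point outside $V_i$. Hence $V_i\subset\Delta$.
\end{proof}

\subsection{Fundamental sets}
This subsection is needed only for part (7). Let ${}^\circ\Omega(\Gamma)$ be the set of points of $\Omega(\Gamma)$ with trivial stabiliser. A \emph{fundamental set} consists of one point from each orbit in ${}^\circ\Omega(\Gamma)$. A \emph{side} is a set $\bar\tau\cap\Omega(\Gamma)$, where $\tau\subset\Omega(\Gamma)$ is a non-empty, relatively compact open subset of a smooth hypersurface whose edge $\bar\tau\setminus\tau$ is negligible.

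\begin{defi}\label{domain}
An open set $P\subset\Omega(\Gamma)$ is a \emph{fundamental domain} if
\begin{enumerate}
\item its translates are pairwise disjoint and locally finite in $\Omega(\Gamma)$, and their closures cover $\Omega(\Gamma)$;
\item $\Fr P\cap\Omega(\Gamma)$ is the union of a null family of sides, locally finite in $\Omega(\Gamma)$, each of which is mapped onto a member of the family by a non-trivial element of $\Gamma$.
\end{enumerate}
A fundamental set is \emph{constrained} if its interior is a fundamental domain.
\end{defi}

Here we have made explicit two conventions on which the proof in \cite{LOW} relies. Sides accumulate only at limit points, as in \cite{Mas}. Also, the edge of a side need not be smooth, since sides are going to be cut along a merely topological sphere.

Each point of a side of $P$ lies in the closure of another translate of $P$. Therefore every fundamental domain satisfies
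\begin{equation}\label{regular}
P=\Omega(\Gamma)\cap(\bar P)^\circ.
\end{equation}

\subsection{Normal forms and interactive pairs}
Let $J$ be a common subgroup of $G_1,G_2\subset M(\Sn)$, and let $G=\langle G_1,G_2\rangle$. The indices $m,l$ always belong to $\{1,2\}$. A \emph{normal form} of length $r\geq1$ is a product $g_1\cdots g_r$ whose letters come alternately from $G_1-J$ and $G_2-J$. It is an \emph{$(m,l)$-form} if $g_1$ comes from $G_m-J$ and $g_r$ from $G_l-J$. Every element of $G-J$ can be written as a normal form. We have $G=G_1*_JG_2$ exactly when no normal form is the identity, and then the length and the type $(m,l)$ of $g\in G-J$ depend only on $gJ$.

Disjoint non-empty $J$-invariant sets $X_1,X_2$ form an \emph{interactive pair} if $G_m-J$ maps $X_m$ into $X_{3-m}$ for each $m$. The pair is \emph{proper} if $X_{3-m}\not\subset G_m(X_m)$ for some $m$.

\subsection{Conical limit points and parabolic vertices}
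A point $x\in\Sn$ is a \emph{conical limit point} of $\Gamma$ if infinitely many points of an orbit in $\hyp$ lie within a bounded distance of a geodesic ray ending at $x$. The following facts are standard; see \cite{BM,Tuk} and \cite[\S 2]{TW}.

\begin{pro}\label{conical}
\textup{(1)} Let $Y\subset\Sn\setminus\{x\}$ be a compact set with at least two points. Then $x$ is a conical limit point of $\Gamma$ if and only if, for some $\delta>0$, infinitely many $g\in\Gamma$ satisfy $d(g(x),g(Y))\geq\delta$.

\textup{(2)} A parabolic fixed point of $\Gamma$ is not a conical limit point of $\Gamma$.
\end{pro}

Let $p$ be a parabolic fixed point of $\Gamma$, and take upper half-space coordinates with $p=\infty$. Then $\Stab_\Gamma(p)$ consists of Euclidean isometries, and by Bieberbach's theorem it acts cocompactly on an invariant affine subspace $E\subset\R^n$. The dimension of $E$ is the \emph{rank} of $p$. If the rank is less than $n$, a \emph{peak domain} is a set $\{x\in\R^n\mid\dist(x,E)>t\}$ which is precisely invariant under $\Stab_\Gamma(p)$ in $\Gamma$. We call $p$ a \emph{parabolic vertex} if it has rank $n$ or has a peak domain.

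We say that a set $X\subset\Sn$ is \emph{$\Gamma$-bounded at $p$} if $X\setminus\{p\}$ is covered by the $\Stab_\Gamma(p)$-translates of a compact subset of $\Sn\setminus\{p\}$. For $p=\infty$, this means that $X\setminus\{\infty\}$ lies within a bounded distance of $E$. At a parabolic vertex every $\Gamma$-orbit in $\Sn$ is $\Gamma$-bounded, since it meets a peak domain in at most one orbit of the stabiliser.

\subsection{Geometric finiteness}
The group $\Gamma$ is \emph{geometrically finite} if some $\varepsilon$-neighbourhood of its convex core has finite volume and the orders of its finite subgroups are bounded. As in \cite{LOW}, the notion is used only through Bowditch's characterisations.

\begin{pro}[Bowditch {\cite[\S\S 3, 4]{Bow}}]\label{gf}
\textup{(1)} A parabolic fixed point $p$ of $\Gamma$ is a parabolic vertex if and only if $\Lambda(\Gamma)$ is $\Gamma$-bounded at $p$.

\textup{(2)} $\Gamma$ is geometrically finite if and only if each of its limit points is a conical limit point or a parabolic vertex.

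\textup{(3)} In that case there are finitely many orbits of parabolic fixed points, and $\hyp\cup\Omega(\Gamma)$ is the union of the translates of a compact set and of finitely many standard parabolic regions. In coordinates as above, such a region has the form $\{z\in\hyp\cup\R^n\mid\dist(z,E)\geq t\}$.
\end{pro}

\begin{cor}\label{alt}
Let $J$ be geometrically finite, and $\{z_k\}$ a sequence in $\hyp\cup\Omega(J)$. After we pass to a subsequence and move each $z_k$ by an element of $J$, one of the following holds.
\begin{enumerate}
\item[(A)] The sequence converges in $\hyp\cup\Omega(J)$.
\item[(B)] In suitable coordinates, $\infty$ is a parabolic fixed point of $J$ with subspace $E$, and $\dist(z_k,E)\to\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
We may assume that the $z_k$ lie in one compact set or in one standard parabolic region. The part of such a region within a given distance of $E$ is compact modulo $\Stab_J(\infty)$.
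\end{proof}

\section{Blocks}
In this section, $J$ is a geometrically finite subgroup of $\Gamma$.

\begin{defi}
A closed $J$-invariant set $B\subset\Sn$ with at least two points is a \emph{$(J,\Gamma)$-block} if
\begin{enumerate}
\item $B\cap\Omega(\Gamma)=B\cap\Omega(J)$, and this set is precisely invariant under $J$ in $\Gamma$;
\item every peak domain for $J$ contains a smaller one which misses $\Fr B$.
\end{enumerate}
The block is \emph{strong} if all parabolic fixed points of $J$ are parabolic vertices of $\Gamma$. A block which is a topological $(n-1)$-sphere is \emph{precisely embedded} if none of its translates meets both of its complementary components.
\end{defi}

As $J$ is geometrically finite, condition (2) says that $\Fr B$ is $J$-bounded at every parabolic fixed point of $J$. It does not involve $\Gamma$.

\begin{lem}\label{par}
A parabolic fixed point of $\Gamma$ which lies on a $(J,\Gamma)$-block is a parabolic fixed point of $J$.
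\end{lem}
\begin{proof}
It lies in $\Lambda(J)$ by condition (1). It is not conical for $\Gamma$, hence not for $J$, and Proposition \ref{gf}-(2) applies.
\end{proof}

\begin{thm}\label{shrink}
If $S$ is a $(J,\Gamma)$-block with empty interior, then the family $\{g(S)\}$, indexed by the cosets $gJ$ in $\Gamma$, is null.
\end{thm}
\begin{proof}
Suppose that $\diam g_k(S)>\varepsilon$ for elements $g_k$ of distinct cosets. Every geodesic whose endpoints are at least $\varepsilon$ apart meets a fixed compact set $K\subset\hyp$. So there are points $z_k\in g_k^{-1}(K)$ lying on geodesics with both endpoints in $S$. By changing $g_k$ within its coset, we may assume that $\{z_k\}$ satisfies (A) or (B) of Corollary \ref{alt}.

In case (A), the limit lies in $\hyp$ or in $S\cap\Omega(J)\subset\Omega(\Gamma)$, because geodesics with endpoints in $S$ accumulate on $\Sn$ only in $S$. This contradicts the proper discontinuity of $\Gamma$.

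In case (B), $S\setminus\{\infty\}$ lies within a bounded distance of $E$, and hence so do the vertical projections of the $z_k$ to $\R^n$. Using $\Stab_J(\infty)$, we make these projections bounded. The heights of the $z_k$ tend to infinity. Thus the $z_k$, and with them the sets $g_k^{-1}(K)$, tend to $\infty$ within a bounded hyperbolic distance of a vertical ray. So the parabolic fixed point $\infty$ is a conical limit point of $\Gamma$, which is impossible.
\end{proof}

\section{The Combination Theorem}
Throughout this section we make the following assumption.
\begin{itemize}
\item[($*$)] $J$ is a geometrically finite proper subgroup of two discrete groups $G_1,G_2\subset M(\Sn)$. A topological $(n-1)$-sphere $S$ divides $\Sn$ into closed balls $B_1,B_2$, and each $B_m$ is a $(J,G_m)$-block.
\end{itemize}
Then $S$ is a $(J,G_m)$-block too, and contains $\Lambda(J)$. We set $G=\langle G_1,G_2\rangle$ and
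$$S'=S\setminus\Lambda(J),\qquad B_m'=B_m\setminus\Lambda(J)=B_m\cap\Omega(G_m),$$
$$R_m=\Sn\setminus G_m(B_m^\circ),\qquad \Omega_m=R_m\cap\Omega(G_m).$$
We begin with the combinatorial part of the argument.

\begin{lem}\label{key}
\begin{enumerate}
\item An $(m,l)$-form maps $B_l'$ into $B_{3-m}^\circ$, and $B_l$ into $B_{3-m}$.
\item $R_m$ is closed and $G_m$-invariant, and $S\cup\Lambda(G_m)\subset R_m\subset B_{3-m}$.
\item If $g\in G$ maps a point of $R_l\setminus G_l(\Lambda(J))$ into $R_m$, then $g\in G_mG_l$.
\end{enumerate}
\end{lem}
\begin{proof}
For $g\in G_m-J$, the set $g(B_m')$ lies in $\Omega(G_m)$ and misses $B_m\cap\Omega(G_m)$. Hence it lies in $B_{3-m}^\circ\subset B_{3-m}'$. Part (1) follows by induction and by taking closures. Part (2) follows from (1) and $B_m^\circ\subset\Omega(G_m)$.

If $g\notin G_mG_l$, we can write $g=awb$, where $a\in G_m$, $b\in G_l$ and $w$ is a $(3-m,3-l)$-form. Now $b$ maps $R_l\setminus G_l(\Lambda(J))$ into $B_{3-l}'$, and $w$ maps this into $B_m^\circ$. Since $a(B_m^\circ)$ misses $R_m$, we obtain (3).
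\end{proof}

\begin{defi}
Pairwise disjoint topological $(n-1)$-spheres $S_1,S_2,\dots$ \emph{nest about} $x$ if they converge uniformly to $x$ and each $S_{k+1}$ separates $x$ from $S_k$.
\end{defi}

\begin{thm}\label{main}
Assume $(*)$, and suppose that the interactive pair $(B_1^\circ,B_2^\circ)$ is proper. Then the following hold.
\begin{enumerate}
\item $G=G_1*_JG_2$.
\item $G$ is discrete.
\item A non-loxodromic element of $G$ is conjugate into $G_1$ or $G_2$, or else is parabolic and has a conjugate fixing a parabolic fixed point of $J$.
\item $S$ is a precisely embedded $(J,G)$-block.
\item The distinct $G$-translates of $S$ form a null family.
\item Some sequence of $G$-translates of $S$ nests about $x$ if and only if $x\in\Lambda(G)\setminus G(\Lambda(G_1)\cup\Lambda(G_2))$.
\item Let $D_m$ be fundamental sets for $G_m$ with $J(D_m\cap B_m)=B_m\cap{}^\circ\Omega(J)$ and $D_1\cap S=D_2\cap S$. Then $D=(D_1\cap B_2)\cup(D_2\cap B_1)$ is a fundamental set for $G$.

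If $D_1,D_2$ are constrained and $S\cap\Fr D$ is negligible, then $P=\Omega(G)\cap(\overline{D^\circ})^\circ$ is a fundamental domain for $G$, and differs from $D^\circ$ only within $S\cap\Fr D$. The set $D$ is then constrained if and only if $P=D^\circ$, which holds whenever $D\cap S\subset\overline{D^\circ}$.
\item $\Omega(G)/G$ is obtained by gluing $\Omega_1/G_1$ to $\Omega_2/G_2$ along their common, possibly empty, boundary $(S\cap\Omega(J))/J$.
\item The $(J,G)$-block $S$ is strong if and only if each $(J,G_m)$-block $B_m$ is strong.
\item If $B_1$ and $B_2$ are strong, then every point of $\Lambda(G)\setminus G(\Lambda(G_1)\cup\Lambda(G_2))$ is a conical limit point of $G$.
\item $G$ is geometrically finite if and only if $G_1$ and $G_2$ both are.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1) and (2)]
By symmetry, we may assume that there is a point $u_2\in B_2^\circ\cap R_1$. Take any $u_1\in B_1^\circ$. The set
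$$\mathcal U=\{g\in M(\Sn)\mid g^{\pm1}(u_m)\in B_m^\circ\text{ for }m=1,2\}$$
is a symmetric neighbourhood of the identity. By Lemma \ref{key}-(1), it contains no $(m,m)$-form. A $(1,2)$-form $g$ maps $B_2^\circ$ into $G_1(B_1^\circ)$, so $g^{-1}(u_2)\notin B_2^\circ$ and $g\notin\mathcal U$. The $(2,1)$-forms are the inverses of the $(1,2)$-forms. Thus $\mathcal U$ contains no normal form. This gives (1), and it gives (2) because $G\cap\mathcal U\subset J$.
\end{proof}

Set $O_m=\Omega(G_m)\setminus G_m(B_m)\subset B_{3-m}^\circ$ and $W=O_1\cup S'\cup O_2$. Note that $\Omega_m$ is the disjoint union of $O_m$ and $G_m(S')$, and that $W\cap B_{3-m}\subset\Omega_m$.

\begin{lem}\label{open}
The sets $W$, $O_1$ and $O_2$ are open and lie in $\Omega(G)$. Consequently $\Omega_m\subset\Omega(G)$, that is, $R_m\cap\Lambda(G)=\Lambda(G_m)$.
\end{lem}
\begin{proof}
Let $x$ be a point of $O_m\cup B_m'=\Omega(G_m)\setminus(G_m-J)(B_m)$. The spheres $g(S)$ with $g\in G_m-J$ do not accumulate at $x$. Otherwise, by Theorem \ref{shrink}, a sequence of them would converge to $x$, and $x$ would lie in $\Lambda(G_m)$. So a small round ball about $x$ misses these spheres and, being connected, misses the balls $g(B_m)$. Thus $O_m\cup B_m'$ is open. Hence so are $W=(O_1\cup B_1')\cap(O_2\cup B_2')$ and $O_m=W\cap B_{3-m}^\circ$.

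Suppose that $g_k(y)\to x\in W$ with distinct $g_k\in G$. After we pass to a subsequence, $x$ and all the $g_k(y)$ lie in $W\cap B_{3-m}\subset\Omega_m$ for one $m$. Then $g_kg_1^{-1}\in G_m$ by Lemma \ref{key}-(3). This gives $x\in\Lambda(G_m)$, a contradiction. So $W\subset\Omega(G)$, and $\Omega_m\subset G_m(W)\subset\Omega(G)$.
\end{proof}

\begin{proof}[Proof of (3), (4) and (5)]
Lemma \ref{open} gives $S\cap\Omega(G)=S'$. By Lemma \ref{key}-(1), each $g\in G-J$ maps $S'$ off $S$, and maps $S$ into $B_1$ or $B_2$. This proves (4), and (5) follows from Theorem \ref{shrink}.

For (3), let $g$ be non-loxodromic and not conjugate into $G_1$ or $G_2$. Replacing it by a shortest conjugate, we may assume that it is an $(m,3-m)$-form. Its positive powers are normal forms, so it has infinite order, and it is parabolic by (2). Its fixed point $p$ attracts every point under both $g$ and $g^{-1}$. Since $g(B_{3-m})\subset B_{3-m}$ and $g^{-1}(B_m)\subset B_m$, we get $p\in S$, and Lemma \ref{par} applies.
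\end{proof}

For an $(m,l)$-form $g$, we write $B(g)=g(B_l)$. This ball depends only on $gJ$. It is bounded by $g(S)$, and its interior misses $S$.

\begin{lem}\label{null}
The families $\{B(g)\}$ and $\{g(R_m)\}$, indexed by the cosets $gJ\neq J$ and $gG_m$ respectively, are null. Each of their members lies in $B_1$ or $B_2$.
\end{lem}
\begin{proof}
For $\{B(g)\}$, combine Lemma \ref{key}-(1), Theorem \ref{shrink} and Lemma \ref{fill}. A coset of $G_m$ other than $G_m$ itself contains an $(l,3-m)$-form $g$, and then $g(R_m)\subset g(B_{3-m})=B(g)$.
\end{proof}

Set $N=\Sn\setminus G(R_1\cup R_2)$.

\begin{lem}\label{N}
For each $x\in N$, there are normal forms $h_k$ of length $k$ $(k\geq1)$ with $x\in B(h_k)^\circ$. Moreover,
$$N=\Lambda(G)\setminus G(\Lambda(G_1)\cup\Lambda(G_2))\quad\text{and}\quad\Omega(G)=G(\Omega_1\cup\Omega_2)=G(W).$$
\end{lem}
\begin{proof}
Let $x\in N\cap B_{3-m}$. As $x\notin R_m$, there is $g_1\in G_m-J$ with $g_1^{-1}(x)\in N\cap B_m^\circ$. Repeat the step with this point and the other index, and so on. The products $h_k=g_1\cdots g_k$ are as required. By Lemma \ref{null} the balls $B(h_k)$ converge to $x$, so $x\in\Lambda(G)$. The two formulae now follow from Lemma \ref{open}.
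\end{proof}

\begin{proof}[Proof of (6)]
If $x\in N$, the balls $B(h_k)$ are neighbourhoods of $x$ converging to $x$. Along a subsequence each lies in the interior of the preceding one, and then the spheres $h_k(S)$ nest about $x$.

Conversely, suppose that translates $S_k$ of $S$ nest about a point $x\notin N$. We may assume that $x\in R_m$. For $k\geq2$, let $V_k$ be the component of $\Sn\setminus S_k$ containing $x$. As $V_{k+1}$ is connected and misses $S_k$, the $V_k$ decrease, and so $\diam V_k\to0$ by Lemma \ref{fill}. By the last assertion of Lemma \ref{null}, $R_m$ lies in one of the two closed balls bounded by $S_k$, necessarily in $\bar V_k$. This is absurd, since $R_m\supset S$.
\end{proof}

We take (8) before (7).

\begin{proof}[Proof of (8)]
Lemma \ref{key}-(3) yields the following.
\begin{enumerate}
\item[(a)] $\Omega_m$ is precisely invariant under $G_m$ in $G$.
\item[(b)] If $x_1\in\Omega_1$ and $x_2\in\Omega_2$ are $G$-equivalent, then $x_1\in G_1(s)$ and $x_2\in G_2(s)$ for some $s\in S'$.
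\end{enumerate}
Indeed, in (b) we have $x_1=ab(x_2)$ with $a\in G_1$ and $b\in G_2$, and $s=a^{-1}(x_1)=b(x_2)$ lies in $\Omega_1\cap\Omega_2=S'$.

By (a), (b) and Lemma \ref{N}, the natural map $\Omega_1/G_1\sqcup\Omega_2/G_2\to\Omega(G)/G$ is onto, preserves stabilisers, and identifies only the two copies $G_m(S')/G_m$ of $S'/J$. It is a quotient map, because the open set $W$ meets every orbit in $\Omega(G)$ and is the union of its two relatively closed subsets $W\cap B_{3-m}\subset\Omega_m$.
\end{proof}

\begin{proof}[Proof of (7)]
A $G_m$-orbit in ${}^\circ\Omega(G_m)$ which meets $B_m^\circ$ or $S$ meets $D_m\cap B_m^\circ$ or $D_m\cap S$ respectively, by the hypothesis on $D_m\cap B_m$. As it contains just one point of $D_m$, we get
$$D_m\cap G_m(S)=D_m\cap S\quad\text{and}\quad D_m\cap O_m=D_m\cap B_{3-m}^\circ.$$
Hence $D_m\cap B_{3-m}=D_m\cap\Omega_m$, and this set represents each free $G_m$-orbit in $\Omega_m$ once. By (b), a free $G$-orbit meeting both $\Omega_1$ and $\Omega_2$ has both its representatives in $D_1\cap S=D_2\cap S$, and they coincide by (a). So (8) shows that $D$ is a fundamental set.

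Now let $D_1,D_2$ be constrained and $S\cap\Fr D$ negligible. Put $A_m=D_m^\circ\cap O_m$ and $A=A_1\cup A_2=D^\circ\setminus S$. Then $A\subset D^\circ\subset P\subset\bar A$. Applying \eqref{regular} to $D_m^\circ$ gives $P\setminus S=A$, so that $P\setminus D^\circ\subset S\cap\Fr D$.

By (a) and (b), $g(A_m)$ meets $W$ only if $g\in G_m$. Hence the $G$-translates of $A$ are pairwise disjoint and are locally finite in $W$. Their union is dense in $W$, since $G_m(A_m)$ is dense in $O_m$. As $\Omega(G)=G(W)$ and $A$ is open and dense in $P$, condition (1) of Definition \ref{domain} holds for $P$.

Let $F=\Fr P\cap\Omega(G)$ and $Z=F\cap G(S)$. Apart from the negligible set of elliptic fixed points, each point of $Z$ is equivalent to a point of $D\cap S$. That point lies in $\Fr D$, because $F$ misses $G(P)$. So $Z$ is negligible. On the other hand, $F$ separates every small round ball about one of its points, since such a ball meets both $P$ and the complement of $\bar P$. A negligible set cannot separate a ball, as one sees by projecting along parallel segments which join two of the pieces. Hence $F\setminus Z$ is dense in $F$.

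Since $\bar P\subset R_1\cup R_2$, the set $F\setminus Z$ lies in $O_1\cup O_2$. It is therefore the union of the sets $\sigma\cap O_m$, where $m=1,2$ and $\sigma=\bar\tau\cap\Omega(G_m)$ runs over the sides of $D_m^\circ$. These sets form a null family, locally finite in $\Omega(G)$, so $F$ is the union of their closures in $\Omega(G)$. Each non-empty closure is a side, given by $\tau\cap O_m$, whose edge lies in $(\bar\tau\setminus\tau)\cup Z$. These sides are paired because $O_m$ is $G_m$-invariant. Thus $P$ is a fundamental domain, and by \eqref{regular}, $D$ is constrained exactly when $D^\circ=P$.

Finally, suppose that $D\cap S\subset\overline{D^\circ}=\bar P$, and let $y\in P\cap S$. Then $y$ has trivial stabiliser, so $j(y)\in D\cap S$ for some $j\in J$. As $j(P)$ meets $\bar P$, we have $j=id$. Hence $P\subset D$, and $P=D^\circ$.
\end{proof}

The remaining parts rest on two lemmata. The first passes from $G$ to its factors, and the second serves for the opposite direction.

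\begin{lem}\label{down}
\textup{(1)} If $x\in\Lambda(G_m)$ is a conical limit point of $G$, then it is one of $G_m$.

\textup{(2)} If a parabolic fixed point $x$ of $G_m$ is a parabolic vertex of $G$, then it is one of $G_m$.
\end{lem}
\begin{proof}
(1). Take a two-point set $Y\subset S\setminus\{x\}$. For some $\delta>0$, infinitely many $g\in G$ satisfy $d(g(x),g(Y))\geq\delta$, and hence $\diam g(R_m)\geq\delta$. By Lemma \ref{null}, infinitely many of them lie in one coset $g_0G_m$. The corresponding elements $g_0^{-1}g$ of $G_m$ satisfy the criterion of Proposition \ref{conical}-(1).

(2). Let $H=\Stab_G(x)$, and take a compact set $K\not\ni x$ with $\Lambda(G)\setminus\{x\}\subset H(K)$. All the sets $h(R_m)$ with $h\in H$ contain $x$. By Lemma \ref{null}, those which meet $K$ come from finitely many cosets $h_iG_m$ with $h_i\in H$. Given $y\in\Lambda(G_m)\setminus\{x\}$, choose $h\in H$ with $h(y)\in K$. For some $i$, the element $h_i^{-1}h$ lies in $H\cap G_m$, and it maps $y$ into $h_i^{-1}(K)$. So $\Lambda(G_m)$ is $G_m$-bounded at $x$.
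\end{proof}

\begin{lem}\label{up}
Let $q$ be a parabolic vertex of $G_m$. Let $Y_m(q)$ be the union of $\Lambda(G_m)$ and those balls $a(B_m)$, $a\in G_m$, which do not contain $q$. Then $Y_m(q)$ is $G_m$-bounded at $q$.
\end{lem}
\begin{proof}
Both $\Lambda(G_m)$ and the $G_m$-orbit of a point of $S$ are $G_m$-bounded at $q$. So each of the balls in question can be moved by $\Stab_{G_m}(q)$ to one which meets a fixed compact set $K\not\ni q$. By Lemma \ref{null}, all but finitely many of those meeting $K$ stay at distance at least $d(q,K)/2$ from $q$. The others are compact and miss $q$.
\end{proof}

\begin{proof}[Proof of (9)]
The ``only if'' part follows from Lemma \ref{down}-(2). Suppose that $B_1$ and $B_2$ are strong, and let $p$ be a parabolic fixed point of $J$. By Lemma \ref{par}, the points of $S\cap G(p)$ are parabolic fixed points of $J$. So they are parabolic vertices of $G_1$ and $G_2$, and they fall into finitely many $J$-orbits. Choose representatives $q_i=f_i^{-1}(p)$ with $f_i\in G$. By Lemma \ref{up}, the finite union $Y=\bigcup_{i,m}f_i(Y_m(q_i))$ is $G$-bounded at $p$. It suffices to show that each $y\in\Lambda(G)\setminus\{p\}$ lies in a $\Stab_G(p)$-translate of $Y$.

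By Lemma \ref{null}, the normal forms $g$ with $p,y\in B(g)$ have bounded length. Take a longest one, and write $B(g)=g(B_{3-m})$. If there is none, take $g=id$ and choose $m$ with $y\in B_{3-m}$. In either case $g^{-1}(p)\in S$. By changing $g$ within $gJ$, we may assume that $g^{-1}(p)=q_i$.

The point $g^{-1}(y)$ lies in $\Lambda(G)\cap B_{3-m}$. By Lemma \ref{open}, it lies in $\Lambda(G_m)$ or in a ball $a(B_m)$ with $a\in G_m-J$. In the latter case, $ga$ is a longer normal form with $y\in B(ga)$. So $p\notin B(ga)$, that is, $q_i\notin a(B_m)$. In both cases $g^{-1}(y)\in Y_m(q_i)$. Thus $y\in gf_i^{-1}(Y)$, and $gf_i^{-1}$ fixes $p$.
\end{proof}

\begin{proof}[Proof of (10)]
Let $x\in N$. Take the $h_k$ of Lemma \ref{N}, and pass to a subsequence with $B(h_k)=h_k(B_m)$ for one $m$. Then
$$x_k=h_k^{-1}(x)\in\Lambda(G)\cap B_m^\circ\quad\text{and}\quad h_k^{-1}(S)\subset B_{3-m}.$$
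By changing $h_k$ within $h_kJ$, we may assume that $\{x_k\}$ satisfies (A) or (B) of Corollary \ref{alt}. We check the criterion of Proposition \ref{conical}-(1) with $Y=S$.

In case (A), the limit lies in $\Lambda(G)\cap\Omega(J)$. It is off $S$ by (4), and so lies in $B_m^\circ$. Thus $d(x_k,B_{3-m})$ is bounded away from zero, and the elements $h_k^{-1}$ satisfy the criterion.

In case (B), the Euclidean distance from $x_k$ to $S$, and hence to $B_{3-m}$, tends to infinity, since $S$ is $J$-bounded at $\infty$. By (9), $\infty$ is a parabolic vertex of $G$. So there are Euclidean isometries $a_k\in\Stab_G(\infty)$ such that $\{a_k(x_k)\}$ is bounded in $\R^n$. The spheres $a_kh_k^{-1}(S)$ then converge to $\infty$. Therefore infinitely many of the elements $a_kh_k^{-1}$ are distinct, and they satisfy the criterion.
\end{proof}

\begin{proof}[Proof of (11)]
We use Proposition \ref{gf}-(2) in both directions.

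Let $G_1$ and $G_2$ be geometrically finite. Then $B_1$ and $B_2$ are strong, and by (10) we need only consider points $x\in\Lambda(G_m)$. If $x$ is conical for $G_m$, it is conical for $G$. So let $x$ be a parabolic vertex of $G_m$. If $x\in G_m(S)$, then it is a parabolic vertex of $G$ by Lemma \ref{par} and (9). If not, then $x\notin G_m(B_m)$, and Lemma \ref{open} gives
$$\Lambda(G)\subset\Lambda(G_m)\cup G_m(B_m)=Y_m(x).$$
By Lemma \ref{up}, $x$ is again a parabolic vertex of $G$.

Conversely, let $G$ be geometrically finite, and let $x\in\Lambda(G_m)$. If $x$ is conical for $G$, then Lemma \ref{down}-(1) applies. Otherwise $x$ is a parabolic vertex of $G$. It is then a parabolic fixed point of $G_m$. This follows from Lemma \ref{par} if $x\in G_m(S)$, and otherwise from Lemma \ref{key}-(3), which gives $\Stab_G(x)\subset G_m$. Lemma \ref{down}-(2) completes the proof.
\end{proof}

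\begin{rem}
In \cite[Theorem 4.2-(7)]{LOW}, each $D_m\cap B_{3-m}$ is assumed to be empty or to have interior points. The set $D$ is asserted to be constrained as soon as $D_1,D_2$ are constrained and $S\cap\Fr D$ is negligible with finitely many components. The next example shows that the condition $P=D^\circ$ does not follow from these assumptions.
\end{rem}

\begin{exa}\label{puncture}
Let $n=2$, $r_1=2$ and $r_2=1/2$. In the complex coordinate $z$, set
$$j(z)=-z,\qquad J=\langle j\rangle,\qquad G_m=\langle j,\ z\mapsto r_m^2/z\rangle.$$
Let $S$ be the unit circle and $B_1$ the closed unit disc. Each $G_m$ has order four, and the hypotheses of Theorem \ref{main} hold. Let $F_1$ and $F_2$ be the parts of $\{z\neq0\mid0\leq\arg z<\pi\}$ where $|z|<r_1$ and $|z|>r_2$ respectively, each together with the arc $\{r_me^{i\theta}\mid0<\theta<\pi/2\}$. Let $\Delta_m\subset B_m$ be the closed disc of radius $1/4$ tangent to $S$ at $i$, and put
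$$D_m=(F_m\setminus\Delta_m)\cup j(\Delta_m).$$
These are constrained fundamental sets, bounded by finitely many circular arcs. They satisfy the assumptions of (7) and of the remark above, with $S\cap\Fr D=\{\pm1,\pm i\}$. However,
$$D^\circ=\{z\mid 1/2<|z|<2,\ \mathrm{Im}\,z>0\}\setminus\{i\}.$$
The point $i\in\Omega(G)$ is isolated in $\Fr D^\circ$, so it lies on no side. Hence $D$ is not constrained.
\end{exa}

\section{An application}
We end with a case of (11) in which the balls are not precisely invariant.

\begin{exa}
Let $J$ be the group of translations by $\Z^{n-1}\times\{0\}$, and let $\rho$ be the half-turn changing the signs of $x_{n-1}$ and $x_n$. Let $G_1$ be any geometrically finite group with $\Stab_{G_1}(\infty)=\langle J,\rho\rangle$; for $n=2$ one may take $PGL_2(\Z)$. Choose $t$ so large that $\{|x_n|>t-1\}$ is a peak domain for $G_1$. Let $\phi$ be the translation by $(0,\dots,0,2t)$, and set
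$$G_2=\phi G_1\phi^{-1},\qquad B_1=\{x_n\geq t\}\cup\{\infty\},\qquad B_2=\{x_n\leq t\}\cup\{\infty\}.$$
Each $B_m$ is a $(J,G_m)$-block. The interactive pair is proper, since $R_1$ contains the slab $\{t-1<x_n<t\}$. Neither ball is precisely invariant, because $\rho$ and $\phi\rho\phi^{-1}$ fix $\infty$. Theorem \ref{main} nevertheless shows that $G=G_1*_JG_2$ is geometrically finite. This group contains the new parabolic element $\phi\rho\phi^{-1}\rho=\phi^2$, so the rank of $\infty$ rises from $n-1$ to $n$.
\end{exa}

\end{document}
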